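\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{a4wide}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The Levi problem for plurifinely holomorphic functions}
\author{Claude}
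\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Levi problem for the plurifine topology on $\CC^n$. A plurifine domain with a plurifinely plurisubharmonic exhaustion function becomes a domain of existence after removal of a pluripolar set. For $n\ge2$ this removal can \emph{not} be avoided: on one such domain all plurifinely holomorphic functions extend holomorphically to a fixed larger Euclidean domain. We also prove that, outside a pluripolar set, every weakly plurifinely holomorphic function is plurifinely locally a uniform limit of rational functions, and hence is strongly plurifinely holomorphic.
\end{abstract}
\maketitle

\section*{Introduction}
Hartogs discovered that a domain in $\CC^n$, $n\ge2$, need not be the domain of existence of a holomorphic function. Levi's problem, whether pseudoconvexity is sufficient, was settled affirmatively by Oka, Bremermann and Norguet, cf.~\cite{Ho}. In one variable, function theory has meanwhile moved beyond Euclidean open sets. Borel's monogenic functions grew into the theory of finely holomorphic functions \cite{Fu81}, whose domains may have empty Euclidean interior. Fuglede, Groot and Wiegerinck \cite{FGW} proved that a fine domain in $\CC$ is a domain of existence if it is regular, or both an $F_\sigma$ and a $G_\delta$, whereas $\CC\setminus\QQ$ is not one. The corresponding setting in $\CC^n$ is the plurifine topology $\F$, introduced by Fuglede in \cite{Fu86}. This paper treats the Levi problem in that setting. We call an $\F$-domain \emph{$\F$-pseudoconvex} if it carries an $\F$-plurisubharmonic function that tends to $+\infty$ at the $\F$-boundary, and we ask whether it then carries an $\F$-holomorphic function that extends nowhere. See Definitions \ref{def:ex} and \ref{def:psc}.

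The answer has two parts. In Section \ref{sec2} we prove that every $\F$-pseudoconvex $\F$-domain in $\CC^n$ is an $\F$-domain of existence once a suitable pluripolar set has been removed (Theorem \ref{levi}). In Section \ref{sec4}, on the other hand, we construct for every $n\ge2$ an $\F$-pseudoconvex $\F$-domain all of whose $\F$-holomorphic functions extend to one and the same larger Euclidean domain (Theorem \ref{counter}). So Oka's theorem holds modulo pluripolar sets, and fails as it stands. Removing a pluripolar set does not make pseudoconvexity superfluous: a Euclidean domain that is the interior of its closure satisfies the conclusion of Theorem \ref{levi} only if it is pseudoconvex (Theorem \ref{hartogs}).

Section \ref{sec3} concerns the functions themselves. Plurifine holomorphy has a weak definition, by restriction to complex lines, and a strong one, by local uniform approximation. El Kadiri, Fuglede and Wiegerinck \cite{EFW} left open whether the two agree, see also \cite{Wi}. We prove that they agree outside a pluripolar set, and that rational functions suffice for the approximation (Theorem \ref{rational}). We do not decide whether this exceptional set can be non-empty.

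For $n=1$ rational approximation is possible at every point, \cite{Fu81}. El Kadiri and Wiegerinck \cite{EKW} compared weak and strong $\F$-\emph{plurisubharmonicity} outside a pluripolar set, and Sadullaev \cite{Sa} studied a related notion of fine analyticity in $\CC^n$ in connection with rapid rational approximation. Special $\F$-pseudoconvex domains, the $\F$-hyperconvex ones, were introduced in \cite{TVH} for the purposes of pluripotential theory. We know of no earlier work on the Levi problem for the plurifine topology.

Our positive results rest on one observation. An $\F$-closed set is Euclidean closed apart from a set of small capacity, and, as in Josefson's work \cite{Jo}, a compact set of small capacity lies in a polynomial lemniscate of small capacity. Cutting out lemniscates restores pseudoconvexity, so that an $\F$-pseudoconvex domain is a limit in capacity of Euclidean pseudoconvex sets. The price is a sequence of polar hypersurfaces, and the counterexample shows that it has to be paid.

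We begin by collecting the necessary plurifine potential theory.

\section{Preliminaries on the plurifine topology and plurifinely holomorphic functions}

The plurifine topology $\F$ is the coarsest topology on $\CC^n$ in which all plurisubharmonic functions are continuous. Topological terms without the prefix $\F$ refer to the Euclidean topology. We write $\lambda$ for Lebesgue measure, $B(a,r)$ for an open ball, $B_r=B(0,r)$, and $\PSH^-(D)$ for the plurisubharmonic functions $\le0$ on $D$. ``Quasi every point'' means every point outside a pluripolar set.

\begin{theorem}[\cite{BT87,EW06,EW09}]\label{top}
The plurifine topology has the following properties.
\begin{enumerate}
\item If $V$ is an $\F$-neighborhood of $a$ and $\eps>0$, then for all small $r$ there is $\phi\in\PSH^-(B(a,r))$ with $\phi(a)>-\eps$ and $\{\phi\ge-1\}\subset V$.
\item Every union of $\F$-open sets differs from a countable subunion by a pluripolar set.
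\item $\F$ is locally connected, and Euclidean domains are $\F$-domains.
\item An $\F$-domain remains an $\F$-domain when a relatively $\F$-closed pluripolar set is removed.
\end{enumerate}
\end{theorem}

Statement (1) is obtained by normalizing the function $u$ in a basic neighborhood $\{u>c\}\cap B(a,r)$. By (1) and (2), $\F$-open sets are Lebesgue measurable. By (1) and the mean value inequality they have density $1$ at each of their points.

\begin{definition}
Let $U$ be $\F$-open. An $\F$-upper semicontinuous function $U\to[-\infty,\infty)$ is \emph{$\F$-plurisubharmonic} if its restriction to every complex line is finely hypoharmonic. An $\F$-continuous function $f:U\to\CC$ is (weakly) \emph{$\F$-holomorphic} if its restriction to every complex line is finely holomorphic. It is \emph{strongly} $\F$-holomorphic if every point has a compact $\F$-neighborhood $K\subset U$ on which $f$ is a uniform limit of functions holomorphic near $K$.
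\end{definition}

These notions are $\F$-local, and strong implies weak. The next theorem is taken from \cite[2.4, 2.9, 2.14--2.16, 3.8, 4.6]{EFW}; see also \cite{EW10}.

\begin{theorem}\label{fun}
\begin{enumerate}
\item $\F$-plurisubharmonic functions are $\F$-continuous. If $f$ is $\F$-holomorphic, then $\re f$, $\im f$ and $\log|f|$ are $\F$-plurisubharmonic.
\item On a Euclidean open set, finite $\F$-plurisubharmonic functions are plurisubharmonic, and $\F$-holomorphic functions are holomorphic.
\item The zero set of an $\F$-holomorphic function $f\not\equiv0$ on an $\F$-domain is pluripolar.
\item Let $Z$ be pluripolar and relatively $\F$-closed in the $\F$-open set $U$. An $\F$-holomorphic function on $U\setminus Z$ that is $\F$-locally bounded in $U$ extends $\F$-holomorphically to $U$.
\item Both classes are preserved under composition with holomorphic maps.
\end{enumerate}
\end{theorem}

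We will often use a gluing device of El Marzguioui and Wiegerinck \cite{EW09,EW10}.

\begin{lemma}\label{glue}
Let $\phi$ be plurisubharmonic on an open set $D$, and let $c<c'$.
\begin{enumerate}
\item If $g$ is finite and $\F$-plurisubharmonic on $\{\phi>c\}$, and equals a constant $\kappa$ on $\{c<\phi<c'\}$, then $g$, extended by $\kappa$, is plurisubharmonic on $D$.
\item If $Y$ is an $\F$-component of $\{\phi>c\}$, then the function that equals $\phi$ on $Y$ and $c$ on $D\setminus Y$ is plurisubharmonic.
\end{enumerate}
\end{lemma}
\begin{proof}
The function in (1) is $\F$-plurisubharmonic on $\{\phi>c\}$ and on $\{\phi<c'\}$, so Theorem \ref{fun}(2) applies. For (2), apply (1) to the function that equals $\max(\phi,c')$ on $Y$ and $c'$ on the other $\F$-components, and let $c'\downarrow c$.
\end{proof}

We measure the size of a set $E\subset\CC^n$ by
\[
\gamma_R(E)=\inf\Big\{\int_{B_R}|u|\,d\lambda:\ u\in\PSH^-(B_{3R}),\ u<-1\text{ on }E\cap\overline B_R\Big\}.
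\]
This set function is countably subadditive and increases with $R$. It dominates $\lambda(E\cap B_R)$, and $\gamma_R(E)$ is the infimum of $\gamma_R(G)$ over open $G\supset E$. It vanishes on pluripolar sets, because by \cite{Jo} these lie in the $-\infty$ locus of a function in $\PSH(\CC^n)$.

\begin{lemma}\label{quasi}
Let $R,\eps>0$.
\begin{enumerate}
\item Given countably many $\F$-closed sets $A_j$, there is an open set $G$ with $\gamma_R(G)<\eps$ such that all sets $(A_j\cap\overline B_R)\setminus G$ are compact. Likewise, an $\F$-continuous function $g:\CC^n\to[0,\infty]$ has a continuous restriction to $\overline B_R\setminus G$ for some such $G$.
\item If $\F$-closed sets $A_j$ decrease to a pluripolar set, then $\gamma_R(A_j)\to0$.
\item If $R_k\to\infty$ and $\sum\gamma_{R_k}(E_k)<\infty$, then quasi every point of $\CC^n$ has an $\F$-neighborhood that meets only finitely many $E_k$.
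\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 3.5]{BT82} a plurisubharmonic function is continuous off an open set of arbitrarily small Monge--Amp\`ere capacity. An open subset of $B_{2R}$ of small capacity has small $\gamma_R$. Indeed, its relative extremal function $u$ in $B_{3R}$ satisfies $\int|u|^n d\lambda\le C\int(dd^cu)^n$ by \cite{Bl}, and the last integral is the capacity. By Theorem \ref{top}, $\CC^n\setminus A_j$ is the union of a pluripolar set and countably many sets $\{\phi>-1\}\cap B$, with $\phi$ plurisubharmonic near the closed ball $\overline B$. Subadditivity gives the first statement of (1). For the second, use the sets $\{g\le t\}$ and $\{g\ge t\}$, $t\in\QQ$.

For (2), enlarge $G$ so that it contains $\bigcap A_j$. By compactness $A_j\cap\overline B_R\subset G$ for large $j$.

For (3), choose competitors $u_k$ for $\gamma_{R_k}(E_k)$ and numbers $t_k\to\infty$ with $\sum t_k\int_{B_{R_k}}|u_k|\,d\lambda<\infty$. For any $r$ the function $v=\sum_{R_k\ge r}t_ku_k$ is plurisubharmonic on $B_r$. If $v(a)>-\infty$, then $\{v>v(a)-1\}$ meets only finitely many $E_k$.
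\end{proof}

\begin{theorem}[Ohsawa--Takegoshi \cite{OT}]\label{OT}
For every ball $B$ there is a constant $C$ with the following property. If $u\in\PSH(B)$ and $u(x)>-\infty$, there is $h\in\OO(B)$ with $h(x)=e^{u(x)}$ and $\int_B|h|^2e^{-2u}d\lambda\le C$.
\end{theorem}

We apply this in the manner of Demailly \cite{De} to produce lemniscates.

\begin{lemma}\label{lemn}
Let $\Sigma\subset\overline B_R$ be compact and $\eps>0$.
\begin{enumerate}
\item Let $u\in\PSH^-(B_{3R})$ with $u<-1$ on $\Sigma$, and let $u(x)>-\infty$. There are a polynomial $q$ and an integer $d\ge2$ such that $v=\frac1d\log|q|$ satisfies $v\le0$ on $B_{3R}$, $v<-1$ on $\Sigma$, and $v(x)>u(x)-\eps$.
\item If $\gamma_R(\Sigma)<\eps$, there is a polynomial $q\not\equiv0$ with $|q|<1$ on $\Sigma$ and $\gamma_R(\{|q|\le2\})\le2\cdot4^n\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\ell(z)=M(|z|^2-9R^2)$, with $M$ so large that $\ell<-1$ on $\Sigma$. The function $\tilde u$ that equals $\max(u,\ell)$ on $B_{3R}$ and $\ell$ elsewhere is plurisubharmonic. Apply Theorem \ref{OT} to $d\tilde u$ on $B_{4R}$. For $y\in\overline B_{3R}$ and $s<R$ the mean value inequality gives
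\[
\frac1d\log|h(y)|\le\sup_{B(y,s)}\tilde u+\frac1d\log\frac{C}{s^n}.
\]
Take $s$ small and then $d$ large. The right-hand side is then $<\eps/2$ on $\overline B_{3R}$ and $<-1$ on $\Sigma$. A Taylor polynomial $q$ of $e^{-d\eps/2}h$ of high degree has the required properties.

(2) Take a competitor $u$ with $\int_{B_R}|u|\,d\lambda<\eps$, and $x\in B_R$ with $u(x)>-\eps/\lambda(B_R)$. By (1) we find $v=\frac1d\log|q_0|$ with $v(x)>-\eps/\lambda(B_R)$. The mean value inequality on $B(x,2R)$ gives $\int_{B_R}|v|\,d\lambda\le4^n\eps$. Put $q=e^dq_0$. Then $|q|<1$ on $\Sigma$, and $2v<-1$ on $\{|q|\le2\}$.
\end{proof}

\section{Plurifine domains of existence}\label{sec2}

We denote the $\F$-boundary by $\partial_\F$. For $n=1$ the first definition is that of \cite{FGW}.

\begin{definition}\label{def:ex}
An $\F$-domain $U$ is an \emph{$\F$-domain of existence} if some $\F$-holomorphic $f$ on $U$ has the following property. Whenever $V$ is an $\F$-domain meeting $\partial_\F U$ and $\Omega$ is an $\F$-component of $V\cap U$, no $\F$-holomorphic function on $V$ agrees with $f$ on $\Omega$.
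\end{definition}

\begin{definition}\label{def:psc}
An $\F$-domain $U$ is \emph{$\F$-pseudoconvex} if there is an $\F$-plurisubharmonic function $\Psi$ on $U$ that has $\F$-limit $+\infty$ at every point of $\partial_\F U$.
\end{definition}

Euclidean pseudoconvex domains are $\F$-pseudoconvex. So are the $\F$-hyperconvex domains of \cite{TVH}, some of which have no interior points.

Throughout this section $U$ is $\F$-pseudoconvex. We replace $\Psi$ by $\max(\Psi,0)+|z|$ and put $\Psi=+\infty$ outside $U$. Then $\Psi:\CC^n\to[0,\infty]$ is $\F$-continuous and $\Psi(z)\ge|z|$. We write
\[
T_k=\{|\Psi-10k|<1\},\qquad k\ge1.
\]
The first step is to approximate the pair $(U,\Psi)$ by Euclidean data.

\begin{lemma}\label{stein}
Let $c,\eps>0$ and $R\ge c+4$. There exist a pseudoconvex open set $D\subset B_R$, a continuous plurisubharmonic function $\rho$ on $D$, and an open set $E$ with $\gamma_R(E)<\eps$, such that
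\begin{enumerate}
\item the restriction of $\Psi$ to $\overline B_R\setminus E$ is continuous;
\item $\{\Psi\le c\}\setminus E\subset D$;
\item $|\rho-\Psi|<1$ on $D\setminus E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=c+3$ and $\eta>0$. By Lemma \ref{quasi}(1) there are an open set $G$ and $u\in\PSH^-(B_{3R})$ such that $\Psi$ is continuous on $\overline B_R\setminus G$, $u<-1$ on $G\cap\overline B_R$, and $\int_{B_R}|u|\,d\lambda<\eta$. The set $O=B_R\cap(\{\Psi<b\}\cup G)$ is Euclidean open. Define
\[
\tilde\Psi=\max(\Psi+bu,0)\ \text{ on }\{\Psi<b\},\qquad \tilde\Psi=0\ \text{ on }G\cap B_R.
\]
The definitions agree on the overlap, so $\tilde\Psi$ is plurisubharmonic on $O$ by Theorem \ref{fun}(2). The set $E_0=\{bu<-1/2\}$ contains $G\cap\overline B_R$ and has $\gamma_R(E_0)<2b\eta$. On $O\setminus E_0$ we have $\Psi-\frac12\le\tilde\Psi\le\Psi$.

Choose an open set $O'\Subset O$ containing the compact set $\{\Psi\le c+2\}\setminus G$. Near $\overline{O'}$ the standard regularizations of $\tilde\Psi$ decrease to $\tilde\Psi$. By Lemma \ref{quasi}(2), for one of them, say $\rho$, the set $E_1=\overline{O'}\cap\{\rho\ge\tilde\Psi+\frac12\}$ has $\gamma_R(E_1)<\eta$.

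At a point of $\partial O'\setminus E_0$ we have $\Psi>c+2$, hence $\rho>c+1$. The compact set $\Sigma=\partial O'\cap\{\rho\le c+1\}$ is therefore contained in $E_0$. Let $q$ be given by Lemma \ref{lemn}(2) for $\Sigma$, and put
\[
D=\{z\in O':\rho(z)<c+1,\ |q(z)|>1\}.
\]
Since $|q|<1$ on $\Sigma$, the closure of $D$ does not meet $\partial O'$. Hence $(c+1-\rho)^{-1}+(\log|q|)^{-1}$ is a plurisubharmonic exhaustion function of $D$. Properties (1)--(3) hold for any $E$ containing $G\cup E_0\cup E_1\cup\{|q|\le2\}$. This union has $\gamma_R\le C(n,c)\eta$, so it suffices to take $\eta$ small.
\end{proof}

The next construction takes the place of the Runge argument in \cite[Section 2]{FGW}. The approximating open sets are not nested, and at each step we admit poles along a new hypersurface to make up for this.

\begin{prop}\label{runge}
Let $\delta_k>0$. There exist an $\F$-open set $U'\subset U$ with $U\setminus U'$ pluripolar, and an $\F$-holomorphic function $f$ on $U'$, such that $\lambda(T_k\cap\{|f|<k\})\le\delta_k$ for all $k\ge1$.
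\end{prop}
\begin{proof}
Choose a decreasing sequence $\eps_k>0$ with $4^{n+2}\sum_{j\ge k}\eps_j\le\delta_k$. Let $D_k,\rho_k,E_k$ be given by Lemma \ref{stein} for $c=10k+5$, $\eps=\eps_k$ and $R=R_k=10k+10$. We construct polynomials $q_{k-1}\not\equiv0$ and holomorphic functions $f_k$ on the pseudoconvex sets $D_k'=D_k\setminus\{q_{k-1}=0\}$ such that
\begin{equation}\label{large}
\lambda\big(T_k\cap D_k'\cap\{|f_k|<k+1\}\big)<2\eps_k.
\end{equation}
Start with $q_0=1$ and $f_1=2$, and suppose that $q_{k-1}$ and $f_k$ have been found.

The set $L=\{\Psi\le10k+1\}\setminus E_{k+1}$ is a compact subset of $D_{k+1}$. Its $\OO(D_{k+1})$-hull $\hat L$ is compact, lies in $B_{R_k}$, and equals its plurisubharmonic hull \cite[Theorem 4.3.4]{Ho}. Thus $\rho_{k+1}\le10k+2$ on $\hat L$, and
\begin{equation}\label{hull}
\Psi<10k+3\quad\text{on }\hat L\setminus E_{k+1}.
\end{equation}
It follows that the compact set $\hat L\setminus D_k'$ lies in $E_k\cup E_{k+1}\cup\{q_{k-1}=0\}$. By Lemma \ref{lemn}(2) there is a polynomial $q_k\not\equiv0$ with $|q_k|<1$ on $\hat L\setminus D_k'$ and $\gamma_{R_k}(\{|q_k|\le2\})\le4^{n+1}\eps_k$. Put
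\[
K_k=\hat L\cap\{|q_k|\ge1\}.
\]
This is a compact subset of $D_k'\cap D_{k+1}'$. It is $\OO(D_{k+1}')$-convex, because $1/q_k\in\OO(D_{k+1}')$. By the Oka--Weil theorem \cite[Theorem 4.3.2]{Ho} there is $g\in\OO(D_{k+1}')$ with $|g-f_k|<2^{-k-1}$ on $K_k$.

By \eqref{hull} the compact set $M=\{|\Psi-10(k+1)|\le1\}\setminus E_{k+1}\subset D_{k+1}$ is disjoint from $\hat L$. So there are finitely many $h_i\in\OO(D_{k+1})$ with $|h_i|<1$ on $\hat L$ and $\max_i|h_i|>1$ on $M$. Multiplying them by suitable constants close to $1$, we arrange that the sets $\{|h_i|=|h_j|\ne0\}$, $i\ne j$, have measure zero. As $N\to\infty$, the sum $\sum_ih_i^N$ then tends to $0$ uniformly on $\hat L$, and to $\infty$ almost everywhere on $M$. For large $N$ the function $f_{k+1}=g+\sum_ih_i^N$ satisfies \eqref{large} with $k+1$ in place of $k$, and $|f_{k+1}-f_k|<2^{-k}$ on $K_k$. This completes the induction.

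Let $U'$ be the set of points of $U$ having an $\F$-neighborhood that lies in $K_k$ for all large $k$. On $U'$ the $f_k$ converge $\F$-locally uniformly to an $\F$-holomorphic function $f$. The set $X_k=\{\Psi\le10k+1\}\setminus K_k$ lies in $E_{k+1}\cup\{|q_k|<1\}$, so
\[
\lambda(X_k)\le\gamma_{R_k}(X_k)\le(4^{n+1}+1)\eps_k.
\]
By Lemma \ref{quasi}(3), $U\setminus U'$ is pluripolar. Finally, $|f-f_k|\le1$ on $(T_k\cap U')\setminus\bigcup_{j\ge k}X_j$. Together with \eqref{large} this gives the estimate.
\end{proof}

\begin{prop}\label{generic}
The numbers $\delta_k$ can be chosen so that, for some pluripolar set $Z_1$, the function $f$ of Proposition \ref{runge} has the following property. If $V$ is $\F$-open, $\Omega$ is an $\F$-component of $V\cap U$, and $a\in(V\cap\partial_\F\Omega)\setminus Z_1$, then $f$ is essentially unbounded on $\Omega\cap N$ for every $\F$-open set $N\ni a$.
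\end{prop}
\begin{proof}
Let $W_{k,s}$ be the set of points $y$ for which there is a plurisubharmonic function $u\le0$ on a neighborhood of $\overline B(y,s)$ with $u(y)>-1/4$ and $\{u>-1\}\subset T_k$. These sets are $\F$-open, and by Theorem \ref{top}(1) they increase to $T_k$ as $s\downarrow0$. By Lemma \ref{quasi}(2) there is $s_k<1/k$ such that $A_k=\{\Psi=10k\}\setminus W_{k,s_k}$ has $\gamma_k(A_k)<2^{-k}$. Let $Z_1$ be the exceptional set of Lemma \ref{quasi}(3) for the sequence $(A_k)$, and put $\delta_k=\lambda(B_{s_k})/4$.

Let $V,\Omega,a,N$ be as in the statement. Take $\phi\in\PSH^-(B(a,2r))$ with $\phi(a)>-1/4$ and $\{\phi>-1\}\subset N\cap V$. Take an $\F$-domain $N'\ni a$ contained in $B(a,r)\cap\{\phi>-1/4\}$ that meets only finitely many $A_k$. The function that equals $\Psi$ on $\Omega$ and $+\infty$ on $V\setminus\Omega$ is $\F$-continuous on $V$, since the $\F$-components of $V\cap U$ are $\F$-open. It takes both finite and infinite values on $N'$. For every large $k$ there is therefore a point $y\in N'\cap\Omega$ with $\Psi(y)=10k$, and then $y\in W_{k,s_k}$.

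Let $u$ be the corresponding function. For large $k$ the function $w=u+\phi$ is defined on $B=B(y,s_k)$, and $w(y)>-1/2$. The $\F$-component $Y$ of $B\cap\{w>-1\}$ that contains $y$ lies in $T_k\cap N\cap V$. Being $\F$-connected, it lies in $\Omega$. By Lemma \ref{glue}(2) and the mean value inequality,
\[
-\frac12<w(y)\le-\frac{\lambda(B\setminus Y)}{\lambda(B)}.
\]
Hence $\lambda(Y)>2\delta_k$, and $|f|\ge k$ on a subset of $\Omega\cap N$ of positive measure.
\end{proof}

It remains to deal with pluripolar pieces of the boundary.

\begin{prop}\label{polar}
Let $I$ be pluripolar and $f:\CC^n\to\CC$ measurable. There is an $\F$-holomorphic function $g$ on an $\F$-open set $U_g$ with pluripolar complement, such that $f+g$ is essentially unbounded on every measurable set that has density $1$ at some point of $I$.
\end{prop}
\begin{proof}
Take $u\in\PSH(\CC^n)$ with $u=-\infty$ on $I$, and fix $i\ge1$. Let $w=\max(u+C,0)$, with $C$ so large that $\gamma_i(\{w\le2\})<2^{-i}$. By Lemma \ref{quasi}(2) there are continuous functions $w_j\downarrow w$ with $\gamma_{i+j}(\{w_j\ge w+2^{-j}\})<2^{-i-j}$. With $t_j=1+2^{1-j}$, the compact sets
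\[
\Sigma_{i,0}=\overline B_i\cap\{w_1\le t_1\},\qquad
\Sigma_{i,j}=\overline B_i\cap\{w_j\ge t_j,\ w_{j+1}\le t_{j+1}\}\quad(j\ge1)
\]
cover $I\cap\overline B_i$ and satisfy $\gamma_{i+j}(\Sigma_{i,j})<2^{-i-j}$. Arrange the non-empty ones, for all $i$ and $j$, in a sequence $(\Sigma_l)$. Every point of $I$ lies in infinitely many $\Sigma_l$. By Lemmas \ref{lemn}(2) and \ref{quasi}(3) there are polynomials $q_l\not\equiv0$ with $|q_l|<1$ on $\Sigma_l$, such that quasi every point has an $\F$-neighborhood on which $|q_l|>2$ for all large $l$. For any integers $N_l\ge l$ the series
\[
g=\sum_lq_l^{-N_l}
\]
thus defines an $\F$-holomorphic function on an $\F$-open set with pluripolar complement.

Choose $s_l<1/l$ so that $|q_l|<1$ on the $s_l$-neighborhood $\Sigma_l'$ of $\Sigma_l$. We choose $N_l$ inductively so that $f_l=f+\sum_{j\le l}q_j^{-N_j}$ satisfies
\[
\lambda(\Sigma_j'\cap\{|f_l|\le j\})<\lambda(B_{s_j})/2\qquad\text{for all }j\le l.
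\]
This is possible because, as $N\to\infty$, $|f_{l-1}+q_l^{-N}|$ tends to $\infty$ almost everywhere on $\{|q_l|<1\}$, and to $|f_{l-1}|$ almost everywhere else. By Fatou's lemma $\lambda(\Sigma_l'\cap\{|f+g|<l\})\le\lambda(B_{s_l})/2$. So for $a\in I$ and infinitely many $l$ we have $|f+g|\ge l$ on at least half of $B(a,s_l)$.
\end{proof}

\begin{theorem}\label{levi}
Let $U$ be an $\F$-pseudoconvex $\F$-domain in $\CC^n$. Then there is a relatively $\F$-closed pluripolar set $Z\subset U$ such that $U\setminus Z$ is an $\F$-domain of existence.
\end{theorem}
\begin{proof}
Let $I$ be the set of points outside $U$ that lie in an $\F$-open set $V$ with $V\setminus U$ pluripolar. By Theorem \ref{top}(2), $I$ is pluripolar. Let $f$, $U'$, $Z_1$ be as in Proposition \ref{generic}. Extend $f$ by $0$, and let $g$, $U_g$ be as in Proposition \ref{polar}. Put $h=f+g$ on $U''=U'\cap U_g$.

Let $U^*$ be the set of points of $U$ having an $\F$-neighborhood $N$ such that $h$ is bounded on $N\cap U''$. It is $\F$-open and contains $U''$, so $Z=U\setminus U^*$ is pluripolar and $U^*$ is an $\F$-domain. By Theorem \ref{fun}(4), $h$ extends to $U^*$.

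Suppose that $V$ is an $\F$-domain, that $\Omega^*$ is an $\F$-component of $V\cap U^*$, and that $h|_{\Omega^*}$ extends $\F$-holomorphically to $V$. We must show that $V$ does not meet $\partial_\F U^*$. Let $\Omega\supset\Omega^*$ be the corresponding $\F$-component of $V\cap U$. By Theorem \ref{top}(4), $\Omega^*=\Omega\setminus Z$. The extension is $\F$-continuous, so every $a\in V$ has an $\F$-open neighborhood $N_a\subset V$ such that $h$ is bounded on $N_a\cap\Omega^*$.

If $a\in U_g$, we may assume that $g$ is bounded on $N_a$, and then $f$ is essentially bounded on $N_a\cap\Omega$. By Proposition \ref{generic} the set $P=V\cap\partial_\F\Omega$ therefore lies in $Z_1\cup(\CC^n\setminus U_g)$, and is pluripolar. Thus $V\setminus P$ is an $\F$-domain in which $\Omega$ is both $\F$-open and $\F$-closed, and $\Omega=V\setminus P$.

In particular $V\setminus U\subset I$, and $N_a\cap\Omega^*$ has density $1$ at $a$ for every $a\in V$. By Proposition \ref{polar}, $V\setminus U$ is empty. Hence $V=\Omega$, and $V\subset U^*$ by the definition of $U^*$.
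\end{proof}

\section{Approximation by rational functions}\label{sec3}

Let $\Delta$ be the unit polydisc and $R=n+1$, so that $\overline\Delta\subset B_R$. In the next two lemmas $\phi\in\PSH^-(B_{3R})$ is fixed, and $A=\overline B_R\cap\{\phi\le-1\}$. A \emph{denominator of order $m$} is a function $Q\in\OO(B_{2R})$ with
\[
|Q|\le1,\qquad\int_A|Q|^2d\lambda\le e^{-2m}.
\]
By Theorem \ref{OT} and the mean value inequality there is $c_n>0$ with the following property. For $u\in\PSH^-(B_{3R})$, $x\in\Delta$ and $m\ge1$ there is $h\in\OO(B_{3R})$ with
\begin{equation}\label{ot}
|h|\le1\text{ on }B_{2R},\qquad\int_{B_{3R}}|h|^2e^{-2mu}d\lambda\le1,\qquad h(x)=c_ne^{mu(x)}.
\end{equation}
For $u=\phi$ this is a denominator that is not too small at $x$. We need denominators that are not too small on a whole $\F$-neighborhood of $x$, independent of the order.

\begin{lemma}\label{den}
Let $\delta>0$. For quasi every $x\in\Delta$ with $\phi(x)>-\delta$ there exist $\psi\in\PSH^-(B_{2R})$ with $\psi(x)>-7\delta$, and denominators $Q_k$ of orders $m_k\to\infty$, such that
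\[
\phi+\frac1{m_k}\log|Q_k|\ge\psi\qquad\text{for all }k.
\]
\end{lemma}
\begin{proof}
The set $A$ is $\F$-closed. By Lemma \ref{quasi}(1) there are $u_k\in\PSH^-(B_{3R})$, $k\ge1$, with $\int_{B_R}|u_k|\,d\lambda<2^{-k}$ such that $A\setminus\{u_k<-1\}$ is compact. For quasi every $x$ the series $\sum u_k(x)$ converges. Fix such an $x$. After discarding finitely many terms we have $\sum_{k\ge1}u_k(x)>-\delta$. Put $u_0=2\phi$.

We construct functions $v_k=\frac1{d_k}\log|q_k|\le0$ such that
\begin{equation}\label{cover}
A\subset\{u_k<-1\}\cup\bigcup_{1\le j\le k}\{v_j<-1\}.
\end{equation}
This holds for $k=0$. If it holds for $k-1$, then the compact set
\[
A\setminus\Big(\{u_k<-1\}\cup\bigcup_{j<k}\{v_j<-1\}\Big)
\]
lies in $\{u_{k-1}<-1\}$. Lemma \ref{lemn}(1) provides $v_k$ with $v_k<-1$ on this set and $v_k(x)>u_{k-1}(x)-2^{-k}\delta$. So \eqref{cover} holds for all $k$, and $\sum v_k(x)>-4\delta$.

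Let $m_k\ge k$ be a common multiple of $d_1,\dots,d_k$, and let $h_k$ be given by \eqref{ot} for $u_k$ and $m_k$. If $m_k$ is large enough, $w_k=\frac1{m_k}\log|h_k|$ satisfies $w_k(x)>u_k(x)-2^{-k}\delta$. Put
\[
Q_k=h_k\prod_{j\le k}q_j^{m_k/d_j},\qquad\psi=\phi+\sum_{k\ge1}(v_k+w_k).
\]
By \eqref{cover}, $|Q_k|\le e^{-m_k}|h_k|e^{-m_ku_k}$ on $A$, so $Q_k$ is a denominator of order $m_k$. All terms of $\psi$ are $\le0$ on $B_{2R}$, and the remaining assertions follow.
\end{proof}

With a view to Section \ref{sec4} we construct numerators on a Hartogs figure. For $0<\alpha\le1$ and $0<\beta<1$ let
\begin{equation}\label{fig}
H_0=\{z\in\Delta:|z_1|,\dots,|z_{n-1}|<\alpha\},\qquad H=H_0\cup\{z\in\Delta:|z_n|>\beta\}.
\end{equation}
If $\alpha=1$, then $H_0=H=\Delta$.

\begin{lemma}\label{num}
Let $\beta<r<1$, let $H'\subset B_R$ be an open neighborhood of $\overline H$, and let $f$ be bounded and $\F$-holomorphic on $H'\cap\{\phi>-4\}$. There exist a function $F$ on $H'$ that equals $f$ where $\phi>-1$, and a constant $C$, such that for every denominator $Q$ of any order $m$ there is $P\in\OO(r\Delta)$ with
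\[
|P|\le C,\qquad\int_{H_0\cap r\Delta}|QF-P|\,d\lambda\le Ce^{-m}.
\]
\end{lemma}
\begin{proof}
We may assume $|f|\le1$. By Lemma \ref{glue}(1) the functions $g_1=\max(\re f+\phi,-2)$ and $g_2=\max(\im f+\phi,-2)$, extended by $-2$, are plurisubharmonic on $H'$. The function
\[
F=g_1+ig_2-(1+i)\max(\phi,-2)
\]
equals $f$ on $\{\phi>-1\}$. It is a linear combination of bounded subharmonic functions, so it is bounded and belongs to $W^{1,2}_{\rm loc}(H')$.

On almost every complex line parallel to the $z_j$-axis, $F$ is a Sobolev function, and its weak gradient equals its approximate differential almost everywhere \cite[Section 6.1]{EG}. At points where $\phi>-1$ it has a fine complex derivative along the line. As fine neighborhoods have density $1$, the approximate differential is complex linear there. Hence $\bar\partial F=0$ almost everywhere on $H'\setminus A$. By the Cauchy--Schwarz inequality, $v=QF$ satisfies
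\begin{equation}\label{dbar}
\|\bar\partial v\|_{L^1(H)}\le e^{-m}\|\bar\partial F\|_{L^2(H)}.
\end{equation}

Let $\chi$ be a test function on the unit disc that equals $1$ near $\{|\zeta|\le r\}$. Let $S_j$ and $J_j$ be the operators that act in the variable $z_j$ by
\[
Sg(z)=\frac1\pi\int\frac{g(\zeta)\,\partial_{\bar\zeta}\chi(\zeta)}{z-\zeta}\,d\lambda(\zeta),\qquad
Jg(z)=\frac1\pi\int\frac{g(\zeta)\chi(\zeta)}{z-\zeta}\,d\lambda(\zeta).
\]
They are bounded on $L^1$ and commute with derivatives in the other variables. By the Cauchy--Pompeiu formula, $g-S_jg=J_j\partial_{\bar z_j}g$ where $|z_j|<r$. The function $S_nv$ involves only values of $v$ with $|z_n|>r$, so it is defined on all of $\Delta$. The function $P=S_1\cdots S_nv$ is holomorphic on $r\Delta$ and is bounded there by a constant times $\sup|F|$. On $H_0\cap r\Delta$,
\[
v-P=J_n\partial_{\bar z_n}v+\sum_{j<n}J_jS_{j+1}\cdots S_n\partial_{\bar z_j}v.
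\]
The right-hand side involves only values of $\bar\partial v$ on $H$, and \eqref{dbar} completes the proof.
\end{proof}

\begin{theorem}\label{rational}
Let $f$ be an $\F$-continuous function on an $\F$-open set $U\subset\CC^n$. The following are equivalent.
\begin{enumerate}
\item $f$ is weakly $\F$-holomorphic.
\item $f$ is strongly $\F$-holomorphic outside a relatively $\F$-closed pluripolar set.
\item Quasi every point of $U$ has a compact $\F$-neighborhood $K\subset U$ on which $f$ is a uniform limit of quotients of polynomials whose denominators have no zeros on $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
The points with the property in (3) form an $\F$-open set, so (3) implies (2). By Theorem \ref{fun}(4), (2) implies (1).

Assume (1). By Theorem \ref{top}(2) it suffices to prove (3) in some $\F$-neighborhood of any given point. After a translation and a dilation this point is $0$, and there is $\phi\in\PSH^-(B_{3R})$ with $\phi(0)>-1/50$ such that $f$ is defined and bounded on $\{\phi>-4\}$. For quasi every $x\in\frac14\Delta$ with $\phi(x)>-1/50$, take $\psi$, $Q_k$ and $m_k$ from Lemma \ref{den}. Then
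\[
K=\tfrac14\overline\Delta\cap\{\psi\ge-1/6\}
\]
is a compact $\F$-neighborhood of $x$ on which $\phi\ge-1/6$ and $Q_k\ne0$.

Let $P_k$ be given by Lemma \ref{num} with $\alpha=1$ and $r=1/2$. For a suitable constant $C$, the functions $h_k=(Q_kf-P_k)/C$ satisfy $|h_k|\le1$ and $\int|h_k|\,d\lambda\le e^{-m_k}$ on $\frac12\Delta\cap\{\phi>-1\}$. By Lemma \ref{glue}(1) the function
\[
w_k=\max\Big(\frac1{m_k}\log|h_k|+\phi,\,-\frac12\Big),
\]
extended by $-1/2$, belongs to $\PSH^-(\frac12\Delta)$. It exceeds $-1/2$ only where $|h_k|>e^{-m_k/2}$, that is, on a set of measure at most $e^{-m_k/2}$. By the mean value inequality $w_k\le-1/3$ on $\frac14\overline\Delta$ for large $k$. On $K$ this gives
\[
\frac1{m_k}\log\Big|\frac{h_k}{Q_k}\Big|\le-\frac13-\psi\le-\frac16,
\]
so $|f-P_k/Q_k|\le Ce^{-m_k/6}$ on $K$. It remains to replace $P_k$ and $Q_k$ by Taylor polynomials of sufficiently high degree.
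\end{proof}

\section{Plurifine domains that are not domains of existence}\label{sec4}

We first show that the Hartogs phenomenon survives the removal of a pluripolar set.

\begin{theorem}\label{hartogs}
Let $D\subset\CC^n$ be a Euclidean domain that is the interior of its closure. There is a pluripolar set $Z$ such that $D\setminus Z$ is an $\F$-domain of existence if and only if $D$ is pseudoconvex.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{levi}. Suppose that $D$ is not pseudoconvex, and let $f$ be $\F$-holomorphic on the $\F$-domain $D\setminus Z$. There are a Hartogs figure \eqref{fig} and a biholomorphic map of a neighborhood of $\overline\Delta$ that sends $\overline H$, but not $\Delta$, into $D$, see \cite[Chapter II]{FG}. We use this map as a coordinate system. Since $D$ is the interior of $\overline D$, there is $r\in(\beta,1)$ such that $r\Delta\setminus\overline D\ne\emptyset$.

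Fix $r'\in(r,1)$. By the two constants theorem there is $\theta\in(0,1)$, depending only on $n,\alpha,r,r'$, with the following property: uniformly bounded holomorphic functions on $r'\Delta$ that are $O(e^{-m})$ in $L^1(H_0\cap r'\Delta)$ are $O(e^{-3\theta m})$ uniformly on $r\Delta$.

Let $H'\Subset D$ be a small neighborhood of $\overline H$. Lemma \ref{quasi}(2), applied to the sets $\overline{H'}\setminus\{|f|<j\}$, gives $\phi\in\PSH^-(B_{3R})$, with $\eta=\int_{B_R}|\phi|\,d\lambda$ as small as we wish, such that $f$ is defined and bounded on $H'\cap\{\phi>-4\}$. Apply Lemma \ref{num} with $r'$. If $Q,Q'$ are denominators of order $m$ with numerators $P,P'$, then $PQ'-P'Q=Q'(P-QF)-Q(P'-Q'F)$, and hence
\begin{equation}\label{cross}
|PQ'-P'Q|\le Ce^{-3\theta m}\quad\text{on }r\Delta.
\end{equation}

Let $y\in r\Delta$ with $\phi(y)>-\theta$. By \eqref{ot} there is for every $m$ a denominator of order $m$ whose modulus at $y$ is at least $c_ne^{-\theta m}$. By \eqref{cross} the values at $y$ of consecutive quotients differ by $O(e^{-\theta m})$. Let $\tilde f(y)$ be their limit. Again by \eqref{cross},
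\[
|\tilde f(y)-P(y)/Q(y)|\le Ce^{-\theta m}
\]
for every denominator $Q$ of order $m$ with $|Q(y)|\ge e^{-\theta m}$, where $C$ does not depend on $y$. Now use Lemma \ref{den} with $\delta=\theta/7$. Quasi every point of $W=r\Delta\cap\{\phi>-\theta/7\}$ has an $\F$-neighborhood $r\Delta\cap\{\psi>-\theta\}$ on which $P_k/Q_k\to\tilde f$ uniformly. On its intersection with $H_0$ we also have $P_k/Q_k\to f$ in $L^1$. So $\tilde f$ is $\F$-holomorphic on $W\setminus Z'$ for a relatively $\F$-closed pluripolar set $Z'$, and $\tilde f=f$ on $H_0\cap(W\setminus Z')$.

For small $\eta$ let $Y$ be the $\F$-component of $W$ containing a point of $\frac r2\Delta$ where $|\phi|\le\eta/\lambda(\frac r2\Delta)$. The function that equals $\phi$ on $Y$ and $-\theta/7$ elsewhere belongs to $\PSH^-(r\Delta)$ by Lemma \ref{glue}(2). As $\eta\to0$ its supremum over $\frac r2\Delta$ tends to $0$, so it tends to $0$ in $L^1_{\rm loc}$. For small $\eta$ the $\F$-domain $V=Y\setminus Z'$ therefore meets both $H_0$ and $r\Delta\setminus\overline D$. Hence it meets $\partial_\F(D\setminus Z)$. By Theorem \ref{fun}(3), $\tilde f=f$ on an $\F$-component of $V\cap(D\setminus Z)$.
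\end{proof}

In the rest of the paper we show that the set $Z$ in Theorem \ref{levi} can not be omitted. We remove a thin tube that spirals towards the line $\{w=0\}$. On certain turns the tube splits into a large number of strands, which are joined at many branch points. Boundedness near $\{w=0\}$ will force the Laurent coefficients of a function around the tube to be very small at so many branch points that they vanish identically. Forcing the coefficients of a Hartogs series to be small on a large discrete set is also the idea behind Sibony's example for bounded holomorphic functions \cite{Si}.

Let $\cS=\{t=x+iy:|y|<1\}$, $\cA=\{1/e<|z|<e\}$, and
\[
\Pi:\cS\times\CC\to\cA\times\CC,\qquad\Pi(t,\omega)=(z,w)=\big(e^{it},e^{-t}(1+\omega)\big).
\]
Since $e^{2\pi}>7$, this map is injective on $\cS\times\{|\omega|<3/4\}$. It maps $\cS\times\{|\omega|\le1/8\}$ properly into $\cA\times(\CC\setminus\{0\})$. The function $b(t)=\re t^4-x^2+60$ has Laplacian $-2$, and
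\[
x^4/2+35\le b(t)\le x^4+61\quad\text{on }\cS.
\]
For $j\ge1$ let $a_j=2^{j+6}$, let $t_j$ be the midpoint of $I_j=[a_j,a_{j+1}]$, and put
\[
g_j(t)=\tfrac1{100}\exp\big(-\cosh(t-t_j)\big).
\]
On $\cS$ we have $\re\cosh(t-t_j)\ge\frac12\cosh(x-t_j)$. Hence $|g_j|\le1/100$, and $|g_j|\le e^{-b}/100$ when $x$ is within distance $1$ of an endpoint of $I_j$.

Next we choose integers $N_j\ge30+j$ with the following property.
\begin{itemize}
\item[$(*)$] If $\sigma$ is holomorphic with $|\sigma|\le1$ on $\{0<x<t_j+4,\ |y|<1/j\}$, and $|\sigma|\le e^{-N_j}$ at $N_j/j$ or more of the zeros of $\sin N_jt$ in $[t_j-\pi,t_j+\pi]$, then $|\sigma|\le1/j$ on $[1,2]$.
\end{itemize}
Every sufficiently large integer $N$ will do. Otherwise a sequence of counterexamples $\sigma_N$ converges to a function $\not\equiv0$, which has finitely many zeros on $[t_j-\pi,t_j+\pi]$. For large $N$ we then have $|\sigma_N|>e^{-N}$ on this segment outside finitely many fixed intervals of total length $1/j$. These intervals contain fewer than $N/j$ zeros of $\sin Nt$, a contradiction.

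Let $I_0=(-\infty,a_1]$, $G_0=\log|\omega|$, and
\[
G_j(t,\omega)=\frac1{N_j}\log\big|\omega^{N_j}-g_j(t)^{N_j}\sin N_jt\big|\qquad(j\ge1).
\]
Thus $G_j(t,\cdot)$ is an average of functions $\log|\omega-\omega_i|$ with $|\omega_i|\le3|g_j(t)|$. With $d_j(x)=\dist(x,I_j)$ we define
\begin{equation}\label{defU}
G=b+\min_{j:\,d_j(x)<1}\big(G_j+d_j^2\big),\qquad U=(\cA\times\CC)\setminus\Pi(\{G\le0\}).
\end{equation}
Note that $G>1$ when $|\omega|\ge1/8$, and that $\{G\le0\}$ is not empty.

\begin{lemma}\label{psc}
The set $W=\{G>0,\ |\omega|<3/4\}$ is a Euclidean domain, and $U$ is an $\F$-pseudoconvex $\F$-domain.
\end{lemma}
\begin{proof}
Two indices compete in \eqref{defU} only near the points $a_j$. For $|x-a_j|\le1$ the roots $\omega_i$ of both $G_{j-1}$ and $G_j$ have modulus at most $0.03e^{-b}$. There $G<0$ if $|\omega|\le e^{-b}/2$. If $|\omega|\ge e^{-b}/2$, then $G_{j-1}$ and $G_j$ increase along rays from $\omega=0$ and differ by less than $1/4$, so an index with $d>1/2$ does not realize the minimum.

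It follows that $\max(G,0)$ is continuous, and that on $\{G>0\}$ the function $G$ is locally a minimum of functions $b+d_j^2+G_j$ with $G_j$ pluriharmonic. As $b+d_j^2$ is superharmonic, $-G$ is plurisubharmonic on $\{G>0\}$. Each set $\{G(t,\cdot)\le0\}$ is a filled lemniscate or is star-shaped, so it has connected complement. Hence $W$ and $U\setminus\{w=0\}$ are Euclidean domains.

We claim that every point $(z_0,0)\in\cA\times\{0\}$ has an $\F$-neighborhood disjoint from $S=\Pi(\{G\le1\})$. Choose a branch $t(z)$ of $-i\log z$ with $|\re t(z)|<4$ on a small disc about $z_0$, and put $t^k(z)=t(z)+2\pi k$. For each $k\ge1$ at most two indices $j$ have $d_j(2\pi k)<5$. For these let
\[
u_{k,j}(z,w)=G_j\big(t^k(z),e^{t^k(z)}w-1\big).
\]
These functions are plurisubharmonic, $\le12k$ for $|w|<1$, and $\ge-1$ for $w=0$. Thus $u=\sum_{k,j}k^{-3}(u_{k,j}-12k)$ is plurisubharmonic near $(z_0,0)$ and finite at that point. A point of $S$ near $(z_0,0)$ has the form $\Pi(t^k(z),\omega)$ with $G(t^k(z),\omega)\le1$, where $k\to\infty$ as $w\to0$. At such a point $u_{k,j}\le1-b\le-k^4$ for some $j$, and so $u\le-k$. This proves the claim.

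Therefore $U$ is $\F$-open. It is $\F$-connected, because the domain $U\setminus\{w=0\}$ is $\F$-dense in it. The function $\max(-\log G,0)\circ\Pi^{-1}$ on $\Pi(W)$, extended by $0$, is plurisubharmonic on $U\setminus\{w=0\}$ and vanishes outside $S$. By the claim it is $\F$-plurisubharmonic on $U$. It tends to $+\infty$ at $\Pi(\{G\le0\})$. Adding $-\log(1-\log^2|z|)$, we obtain a function as in Definition \ref{def:psc}.
\end{proof}

We need a standard lower bound for subharmonic functions.

\begin{lemma}\label{minmod}
For $L\ge1$ there is a constant $C_L$ with the following property. Let $v\le0$ be subharmonic on $\{|\zeta|<3L\}$, and let $v(\zeta_0)\ge-\eps$ for some $|\zeta_0|\le L$. Then
\begin{enumerate}
\item $v\ge-C_L\eps$ on $\{|\zeta|=r\}$, for all $r$ in a subset of $[1/4,1/2]$ of positive measure;
\item $\int v\,d\nu\ge-C_L\eps$ for every probability measure $\nu$ on the unit disc such that $\int\log|\zeta-\eta|\,d\nu(\zeta)\ge-10$ for all $\eta\in\CC$.
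\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the Riesz measure of $v$ restricted to $\{|\eta|<2L\}$. By the Riesz decomposition and Harnack's inequality, $\mu$ has mass at most $C\eps$, and $v(\zeta)\ge-C\eps+\int\log|\zeta-\eta|\,d\mu(\eta)$ for $|\zeta|\le1$. This gives (2). For (1), use $|\zeta-\eta|\ge|r-|\eta||$ and integrate over $r\in[1/4,1/2]$.
\end{proof}

The following proposition describes what happens at a branch point.

\begin{prop}\label{branch}
For $L\ge1$ there is $\eps>0$ such that the following holds for all $N\ge30$. Let $u\le0$ be plurisubharmonic on $\{|\tau|<1,\ |\xi|<3L\}$, with $u(\tau_0,\xi_0)\ge-\eps$ for some $|\tau_0|\le1/10$ and $|\xi_0|\le L$. Let $F$ be holomorphic on
\[
\{|\tau|<1,\ |\xi|<1,\ |\tau-\xi^N|>e^{-10N}\},
\]
with $|F|\le1$ wherever $u\ge-1$. Then
\[
\Big|\frac1{2\pi i}\int_{|\xi|=1/2}F(0,\xi)\,\xi^kd\xi\Big|\le e^{-N}\qquad(k=0,1,2,\dots).
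\]
\end{prop}
\begin{proof}
Constants $C$ depend only on $L$. Let $X=\{|\xi|^N<1/10\}$, $\delta=e^{-9N}$ and $\kappa=1/C_1$. For $\xi\in X$ we have the Laurent expansion
\begin{equation}\label{laurent}
F(\tau,\xi)=F_+(\tau,\xi)+\sum_{l\ge1}\frac{c_l(\xi)}{(\tau-\xi^N)^l},\qquad e^{-10N}<|\tau-\xi^N|<\tfrac12,
\end{equation}
where $c_l\in\OO(X)$, and $F_+$ is holomorphic for $\xi\in X$, $|\tau-\xi^N|<1/2$.

Let $v(\xi)=u(\tau_0,\xi)$, and let $p(\xi)$ be the mean of $u(\cdot,\xi)$ over the disc $|\tau-\xi^N|<\delta$. Apply Lemma \ref{minmod}(1) to $\zeta\mapsto u(\xi^N+s\zeta,\xi)$, with $s=1/4$ and with $s=\delta$. Cauchy's estimates on the resulting circles give, for $\xi\in X$,
\begin{equation}\label{cl}
|c_l(\xi)|\le1\ \text{ if }v(\xi)>-\kappa,\qquad|c_l(\xi)|\le\delta^l\ \text{ if }p(\xi)>-\kappa.
\end{equation}

We show that the second case prevails near $\partial X$. The map $\xi\mapsto\xi^N$ carries the measure $d\nu=N|\xi|^{2N-2}d\lambda$ to Lebesgue measure. For $|\tau|<1/5$ let $\nu_\tau$ be the restriction of $\nu/(\pi\delta^2)$ to $\{|\xi^N-\tau|<\delta\}$. This is a probability measure on the unit disc, invariant under the $N$-th roots of unity. Therefore
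\[
\int\log|\xi-\eta|\,d\nu_\tau(\xi)=\frac1N\int\log|\xi^N-\eta^N|\,d\nu_\tau(\xi)\ge\frac{\log\delta-1/2}N\ge-10.
\]
By Lemma \ref{minmod}(2), $\int u(\tau,\cdot)\,d\nu_\tau\ge C_Lu(\tau,\xi_0)$. We integrate over $|\tau|<1/5$, and use Fubini's theorem, $u\le0$, and the mean value inequality at $\tau_0$:
\[
\int_Xp\,d\nu\ge C_L\int_{|\tau-\tau_0|<3/10}u(\tau,\xi_0)\,d\lambda(\tau)\ge-C\eps.
\]
The annulus $1/20<|\xi|^N<1/10$ has $\nu$-measure $3\pi/400$. It therefore contains a circle $|\xi|=r_0$ on which the proportion of points with $p\le-\kappa$ is at most $C\eps$. Note that $r_0>3/4$.

By \eqref{cl} and Lemma \ref{glue}(1), the function
\[
w_l=\max\Big(\frac{\log|c_l|}{9Nl}+\frac{2v}\kappa,\,-1\Big)\ \text{ on }\{v>-\kappa\},\qquad w_l=-1\ \text{ elsewhere},
\]
is subharmonic and $\le0$ on $X$, and it equals $-1$ where $p>-\kappa$. The Poisson inequality on $|\xi|\le r_0$ yields $w_l\le-1+C\eps$ for $|\xi|\le1/2$. By Lemma \ref{minmod}(1) there is $r\in[1/4,1/2]$ with $v\ge-C_L\eps$ on $|\xi|=r$. If $\eps$ is small, then $w_l\le-2/3$ and $2v/\kappa\ge-1/3$ on this circle. Hence $|c_l|\le e^{-3Nl}$ there, for all $l$.

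Now move the contour to $|\xi|=r$ and insert \eqref{laurent} with $\tau=0$. The term $F_+$ contributes nothing. The remaining terms contribute at most $\frac12\sum_{l\ge1}(4e^{-3})^{Nl}\le e^{-N}$.
\end{proof}

\begin{theorem}\label{counter}
Let $n\ge2$ and let $U$ be given by \eqref{defU}. Then $U\times\CC^{n-2}$ is an $\F$-pseudoconvex $\F$-domain, and every $\F$-holomorphic function on it extends holomorphically to the strictly larger domain $\cA\times\CC^{n-1}$. In particular, it is not an $\F$-domain of existence.
\end{theorem}
\begin{proof}
Let first $n=2$, and let $f$ be $\F$-holomorphic on $U$. Then $f\circ\Pi$ is holomorphic on $W$. We will show that the holomorphic functions
\[
\sigma_k(t)=\frac1{2\pi i}\int_{|\omega|=1/4}f(\Pi(t,\omega))\,\omega^kd\omega,\qquad t\in\cS,\ k\ge0,
\]
vanish identically. Put $L=100e^{\cosh4}$, take $\eps$ from Proposition \ref{branch}, and choose $\eps'>0$ with $C_1\eps'\le\eps$ and $C_1^2\eps'\le1$.

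\emph{Step 1: $\sigma_k$ is bounded on a half-strip.} Let $x_0$ be real and $z_0=e^{ix_0}$. On some ball of radius $r$ about $(z_0,0)$ there is a plurisubharmonic $\phi\le0$ with $\phi(z_0,0)>-\eps'$, such that $\{\phi\ge-1\}\subset U$ and $|f|\le M$ on this set, for some $M$. Take $s>0$ so small that $|e^{it}-z_0|<r/2$ for $|t-x_0|<3s$. By Lemma \ref{minmod}(1) there is a set $\Theta_0\subset[s/4,s/2]$ of positive measure such that
\begin{equation}\label{good}
\phi(e^{it},0)\ge-C_1\eps'\qquad\text{whenever }|t-x_0|\in\Theta_0.
\end{equation}
Fix $\rho\in\Theta_0$, and let $|t-x_0-2\pi m|=\rho$ with $m$ a large integer. The function $\omega\mapsto\phi(\Pi(t,\omega))$ is defined for $|\omega|<3$, and is $\ge-C_1\eps'$ at $\omega=-1$. By Lemma \ref{minmod}(1) it is $\ge-1$ on a circle $|\omega|=r'$ with $r'\in[1/4,1/2]$. Hence $|\sigma_k(t)|\le M$. By the maximum principle the same bound holds on the discs $|t-x_0-2\pi m|\le\rho$. Finitely many of the discs $|t-x_0|<\rho$ cover $[0,2\pi]$, so $\sigma_k$ is bounded on $\{x>0,\ |y|<y_0\}$ for some $y_0>0$.

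\emph{Step 2: $\sigma_k$ is small at many branch points.} Keep $\phi$, $M$ and $\Theta_0$ from Step 1 for $x_0=0$. Enlarge $M$ so that $|\sigma_k|\le M$ on the half-strip, and let $\Theta=\Theta_0+2\pi\ZZ$. By periodicity and Fej\'er's lemma, the measure of
\[
\{t\in\Theta\cap[t_j-\pi,t_j+\pi]:|\sin N_jt|\le1/10\}
\]
has a positive limit as $j\to\infty$. The real set $\{|\sin N_jt|\le1/10\}$ consists of intervals of length less than $1/N_j$, centered at the zeros of $\sin N_jt$. So for large $j$ there are at least $N_j/j$ zeros $t^*\in[t_j-\pi,t_j+\pi]$ whose interval contains a point $t'\in\Theta$.

Fix such a zero and write $N=N_j$. Let $t(\tau)$, $|\tau|<1$, be the branch of the inverse of $\sin Nt$ with $t(0)=t^*$. Then $|t(\tau)-t^*|\le2/N$, so $|t(\tau)-t_j|\le4$ and $1/L\le|g_j(t(\tau))|\le1/100$. Put
\[
\Phi(\tau,\xi)=\big(t(\tau),\,g_j(t(\tau))\,\xi\big).
\]
Then
\[
G\circ\Phi=b+\log|g_j|+\frac1N\log|\xi^N-\tau|,
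\]
which is positive when $|\tau-\xi^N|>e^{-10N}$. For large $j$ the function $u=\phi\circ\Pi\circ\Phi$ is defined on $\{|\tau|<1,\ |\xi|<3L\}$. By \eqref{good}, $u\ge-\eps$ at the point $\tau_0=\sin Nt'$, $\xi_0=-1/g_j(t')$. So Proposition \ref{branch} applies to $F=M^{-1}f\circ\Pi\circ\Phi$. By Cauchy's theorem,
\[
|\sigma_k(t^*)|=M|g_j(t^*)|^{k+1}\Big|\frac1{2\pi i}\int_{|\xi|=1/2}F(0,\xi)\,\xi^kd\xi\Big|\le Me^{-N_j}.
\]

\emph{Step 3: conclusion.} By $(*)$ we have $|\sigma_k|\le M/j$ on $[1,2]$ for all large $j$. Thus $\sigma_k\equiv0$ for every $k$, and the Laurent series of $f\circ\Pi$ on $1/8<|\omega|<3/4$ contains no negative powers. It defines a holomorphic function on $\cS\times\{|\omega|<3/4\}$, which agrees with $f\circ\Pi$ on the domain $W$. This extends $f$ to an $\F$-holomorphic function on $\cA\times\CC$, which is holomorphic by Theorem \ref{fun}(2).

For $n>2$ the proof of Lemma \ref{psc} applies unchanged to $U\times\CC^{n-2}$. The functions $\sigma_k$ now depend holomorphically on $n-2$ further variables. They vanish for each value of these by the case $n=2$, and the extension is obtained as in Step 3.
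\end{proof}

\begin{question}
Theorem \ref{hartogs} is a converse of Theorem \ref{levi} for a class of Euclidean domains. Does every $\F$-domain of existence differ from an $\F$-pseudoconvex one by a pluripolar set? And is the exceptional set in Theorem \ref{rational} really needed when $n\ge2$, as it is in Theorem \ref{levi}?
\end{question}

\end{document}
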